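\documentclass[aps,prd,nofootinbib,amsmath,amsfonts,notitlepage,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title{Sharp mass--radius bound and a universal limiting mass for compact stars\\ in quadratic torsion gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study static, spherically symmetric stars in $f(\T)=\T+\frac12\epsilon\T^2$ gravity, with no ansatz for the metric potentials and no expansion in $\epsilon$. The exterior is reduced to one first-order equation, which allows exact matching. For anisotropic matter with $\rho\ge0$, $p_r\ge0$ and $p_r+2p_t\le\Omega\rho$, where $\Omega\geq1$, we prove that a star of radius $R$ and asymptotic mass $M$ exists if and only if $0<M<M_\Omega(R)$, with $M_\Omega$ determined by that equation. This is the sharp Buchdahl--Andr\'easson bound of the theory. For $\epsilon>0$, we prove that a perfect fluid with low-density polytropic exponent above $4/3$ forms a regular star at every central pressure. If also $p\le\rho/3$, with $p/\rho$ bounded away from zero at high density, then $R\to0$ and $M\to M_c$ as the central pressure diverges. The mass $M_c$ is independent of the equation of state, and $0.395<M_c/\sqrt{\epsilon}<0.585$. Thus $M/R$ is unbounded even for a free neutron gas. For $\epsilon<0$, we obtain an upper limit on the central pressure and a bound on $|\epsilon|$ in terms of $M$ and $R$ alone.
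\end{abstract}

\maketitle

\section{Introduction}

General relativity (GR) has an equivalent formulation in which gravity is carried by the torsion of a flat connection. Replacing its Lagrangian, the torsion scalar $\T$, by a function $f(\T)$ gives a different theory whose field equations are still of second order \cite{Cai,KS}. The quadratic model is the simplest such theory. Its departure from GR grows with the gravitational field, so compact stars are a natural place to test it.

In GR, the study of static stars rests on a few general results. The exterior is the Schwarzschild solution. An equation of state (EoS) and a central pressure determine a unique interior \cite{RS}, whose radius is finite under a mild low-density condition \cite{RR}. Isotropic stars with non-increasing density obey the Buchdahl bound $2M/R\le8/9$ \cite{Buchdahl}. For anisotropic matter with
\begin{equation}\label{EC}
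\rho\ge0\,,\qquad p_r\ge0\,,\qquad p_r+2p_t\le\Omega\rho\,,
\end{equation}
Andr\'easson \cite{Andreasson} proved that $2M/R\le1-(1+2\Omega)^{-2}$ and that thin shells approach this value; see also \cite{KSt}. Here $\Omega=1$ is the trace condition, and the dominant energy condition implies the last inequality with $\Omega=3$.

Less is known in the quadratic theory. Its exterior has been found perturbatively \cite{DI,BFP}. Golovnev and Guzm\'an \cite{GG} reduced the vacuum problem to two equations, and DeBenedictis, Iliji\'c and Sossich \cite{DIS} showed under mild assumptions that it has no smooth horizon. Special interiors were given in \cite{BMT}. Nashed and Bamba \cite{NB} built an anisotropic star from the Krori--Barua (KB) ansatz \cite{KB}, joined it to the first-order exterior, and examined its viability graphically for selected parameters.

Stars with a prescribed matter model have been computed numerically \cite{IS,ISb,LCZ,AF,ORL}. For the sign that corresponds to $\epsilon<0$ below, the integration breaks down at a finite central density \cite{IS,LCZ}. For the other sign more matter can be supported than in GR, and boson stars show no maximum mass when the coupling is large \cite{ISb}. The polytropic sequences of \cite{IS} nevertheless end for this sign too, which was taken there to indicate that solutions cease to exist. To our knowledge, neither a general existence theorem nor a sharp mass--radius bound has been established. The aim of this study is to prove both and to determine the high-density limit.

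Section \ref{S2} recalls the theory, and Section \ref{S3} puts the stellar equations in the form of two balance laws and a constraint. In Section \ref{S4} we construct the exterior and give the exact matching conditions. In Section \ref{S5} we find all masses and radii compatible with (\ref{EC}). Section \ref{S6} treats a given EoS, and Section \ref{S7} discusses the results.

\section{Basic elements of $f(\T)$ gravity}\label{S2}

We use geometrized units, $\kappa=8\pi$, and the signature $(-,+,+,+)$. A tetrad $b^i{}_\mu$ with vanishing spin connection defines
\begin{align}
&g_{\mu\nu}=\eta_{ij}b^i{}_\mu b^j{}_\nu\,,\qquad
\T^\alpha{}_{\mu\nu}=b_i{}^\alpha(\partial_\mu b^i{}_\nu-\partial_\nu b^i{}_\mu)\,,\nonumber\\
&\T=\tfrac14\T^{\rho\mu\nu}\T_{\rho\mu\nu}+\tfrac12\T^{\rho\mu\nu}\T_{\nu\mu\rho}-\T_{\rho\mu}{}^{\rho}\,\T^{\nu\mu}{}_{\nu}\,.
\end{align}
The Ricci scalar equals $-\T$ up to a divergence, and the action is
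\begin{equation}\label{action}
\mathcal{S}=\int |b|\Big[-\frac{f(\T)}{2\kappa}+\mathcal{L}_{\rm matter}\Big]d^4x\,,\qquad f=\T+\tfrac12\epsilon\T^2\,.
\end{equation}
The parameter $\epsilon\neq0$ is a squared length, normalized as in the field equations of \cite{NB}.\footnote{References \cite{BFP,IS,ISb,LCZ} use the opposite sign of $\T$, so their couplings have the sign of $-\epsilon$.} The matter has energy density $\rho$, radial pressure $p_r$ and tangential pressure $p_t$. We write
\begin{equation}
\tau=\epsilon\T\,,\qquad F=f_\T=1+\tau\,,\qquad q=\frac{2+3\tau}{2+2\tau}\,.
\end{equation}

\section{Stellar equations in quadratic $f(\T)$ gravity}\label{S3}

We take the metric
\begin{equation}
ds^2=-e^{\alpha(r)}dt^2+e^{\beta(r)}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2)
\end{equation}
and the tetrad used in \cite{BFP,NB},
\begin{equation}\label{tetrad}
b^0=e^{\alpha/2}dt\,,\qquad b^j=e^{\beta/2}\hat n^jdr+r\,d\hat n^j\,,\qquad
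\hat n=(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta)\,,
\end{equation}
for which the off-diagonal field equations hold identically. A prime denotes $d/dr$. We define
\begin{equation}
N=e^{\alpha/2},\quad y=e^{-\beta/2},\quad x=1-y,\quad a=\frac xr,\quad g=\frac{yN'}{N},\quad A=Fa,\quad G=Fg\,,
\end{equation}
and a dot denotes $y\,d/dr$, the derivative along proper distance. The torsion scalar is
\begin{equation}\label{T}
\T=2a(2g-a)\,.
\end{equation}

To obtain the diagonal equations, write the radial line element as $\lambda\,d\ell$, so that $a=(1-\lambda^{-1}dr/d\ell)/r$ and $g=\lambda^{-1}d\ln N/d\ell$. The gravitational Lagrangian is $-N\lambda r^2f/2\kappa$, and the matter variation is $N\lambda r^2(-\rho\,\delta\ln N+p_r\,\delta\ln\lambda+2p_t\,\delta\ln r)$. Varying $N$, $\lambda$ and $r$ gives
\begin{align}
\kappa\rho&=2\dot A+2\Big(g+\frac{2y}{r}\Big)A-\frac f2\,,\label{rho}\\
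\kappa p_r&=P\equiv\frac{2(G-A)}{r}-\T F+\frac f2=\frac{2F}{r}\Big[(1-xq)(g-a)-\frac{xqa}{2}\Big]\,,\label{pr}\\
\kappa p_t&=\frac{[Nr(G-A)]^{\displaystyle\cdot}}{Nr}-a(G-A)+\frac f2\,.\label{pt}
\end{align}
Now let $U=Nr^2A$ and $V=Nr^2G$. Equation (\ref{rho}) and the combination $\rho+p_r+2p_t$ become
\begin{equation}\label{UV}
\dot U=\frac{Nr^2}{2}\Big[\kappa\rho+\frac{(2+\tau)\T}{4}\Big]\,,\qquad
\dot V=\frac{Nr^2}{2}\Big[\kappa(\rho+p_r+2p_t)+\frac{\tau\T}{2}\Big]\,.
\end{equation}
The field equations are equivalent to the balance laws (\ref{UV}) and the constraint (\ref{pr}).

The variables $A,G$ determine $a,g$ through
\begin{equation}\label{inv}
\tau(1+\tau)^2=2\epsilon A(2G-A)\,.
\end{equation}
The left side has derivative $(1+\tau)(1+3\tau)$, so it has an analytic inverse on the branch
\begin{equation}\label{branch}
1+3\tau>0\,,
\end{equation}
which contains the GR value $\tau=0$.

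The constraint is propagated by (\ref{UV}), as expected from the Bianchi identity \cite{GGB}. Differentiating (\ref{inv}) gives $d(\T F-f/2)=2(g-a)\,dA+2a\,dG$. Using only this, (\ref{T}) and (\ref{UV}), we find
\begin{equation}\label{prop}
\dot P=\frac{2y}{r}(\dot G-\dot A)-2g\dot A-\frac{2y}{r^2}(G-A)
=\frac yr\big[\kappa(p_r+2p_t)-3P\big]-g(\kappa\rho+P)\,.
\end{equation}
For $P=\kappa p_r$ this is the anisotropic Tolman--Oppenheimer--Volkoff (TOV) equation.

By a \emph{regular star} we mean a solution on $0\le r<\infty$ with these properties:
\begin{itemize}
\item $N$ and $y$ are positive, and (\ref{branch}) holds;
\item $a$ and $g$ are continuous, piecewise $C^1$, and $O(r)$ at the center;
\item $\rho\not\equiv0$, and the support of the matter has a finite outer radius $R$.
\end{itemize}
We shall see that (\ref{branch}) follows from (\ref{EC}) when $\epsilon>0$. Wherever $a\ne0$ we use the ratio
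\begin{equation}\label{s}
s=\frac ga=\frac VU\,,\qquad\text{so that}\qquad \T=2(2s-1)a^2\,,\qquad
\kappa p_r=\frac{2A}{r}\Big[s-1-\Big(s-\frac12\Big)xq\Big]\,.
\end{equation}

\section{Matching conditions}\label{S4}

\subsection{The exterior solution}

Consider a vacuum region with $a>0$ and $s>1$. Section \ref{S5} shows that these inequalities hold at the stellar surface. Setting $p_r=0$ in (\ref{s}) gives
\begin{equation}\label{xy}
x=\frac{4(s-1)(1+\tau)}{(2s-1)(2+3\tau)}\,,\qquad y=\frac{E}{(2s-1)(2+3\tau)}\,,\qquad E\equiv2+(2s+1)\tau\,.
\end{equation}
The relation $\tau=2\epsilon(2s-1)x^2/r^2$ then reads
\begin{equation}\label{Phi}
\Phi(\tau)\equiv\frac{\tau(2+3\tau)^2}{(1+\tau)^2}=\frac{32\epsilon(s-1)^2}{(2s-1)r^2}\,,\qquad
\frac{1}{\Phi}\frac{d\Phi}{d\tau}=\frac{(1+3\tau)(2+\tau)}{\tau(1+\tau)(2+3\tau)}\,.
\end{equation}
On the branch (\ref{branch}), $\Phi$ increases from $-3/4$ to $\infty$, so $\tau$ is an analytic function of $s$ and $\epsilon/r^2$. From $\dot s=(\dot V-s\dot U)/U$ we obtain the single first-order equation
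\begin{equation}\label{ode}
rs'=-\frac{(s-1)(2s-1)\,[2s+\tau(s-2)]}{E}\,.
\end{equation}
Its solution gives $y$ through (\ref{xy}), and $N$ through $rN'/N=sx/y$.

We define a mass function $\mu$, which is constant in GR, by
\begin{equation}\label{mu}
\frac{2\mu}{r}=1-\frac1{(2s-1)^2}\,.
\end{equation}
Differentiating (\ref{Phi}) and (\ref{mu}), and noting that $s[2s+\tau(s-2)]+E=(s^2+1)(2+\tau)$, we get
\begin{equation}\label{taumu}
r\tau'=-\frac{2(s^2+1)\,\tau(1+\tau)(2+3\tau)}{(1+3\tau)E}\,,\qquad
\frac{r\mu'}{\mu}=\frac{2\tau(s^2+1)}{sE}\,.
\end{equation}
The first equation shows that $\tau'$ diverges if $\tau\to-1/3$. A differentiable vacuum solution therefore cannot leave the branch (\ref{branch}).

Let $I(R)$ be the set of $S>1$ for which (\ref{Phi}), with $r=R$ and $s=S$, has a root $\tau_R>-1/3$ with $E>0$. For $\epsilon>0$ we have $I(R)=(1,\infty)$. For $\epsilon<0$, both $\tau_R$ and $E$ decrease with $S$, so $I(R)$ is a bounded open interval with left endpoint $1$.

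Each $S\in I(R)$ gives data at $r=R$ with $P=0$. We solve the vacuum form of (\ref{UV}) from these data. By (\ref{prop}), $Nr^3P$ is constant, so $P$ stays zero and all field equations hold. Going outward, the solution has three properties:
\begin{itemize}
\item $|\tau|$ decreases, by (\ref{taumu}).
\item $1<s\le\max(S,2)$, since $s=1$ solves (\ref{ode}) and $s'<0$ for $s\ge2$.
\item $E\ge\min(2,E(R))$. This is clear for $\epsilon>0$, and for $\epsilon<0$ both $s$ and $|\tau|$ decrease.
\end{itemize}
Hence $y$ is bounded away from zero, $a$ and $g$ are bounded, and the solution extends to $r=\infty$. Equation (\ref{Phi}) gives $\tau=O(r^{-2})$, so by (\ref{taumu}) $\mu$ has a finite positive limit. We call it $M=\M(R,S)$.

In terms of $z=1/r$, the ratio $s$ is analytic in $\mu z$, and $\tau=2\epsilon\mu^2z^4+O(z^5)$. The second equation in (\ref{taumu}) is therefore a scalar equation for $\mu(z)$ that is analytic at $z=0$. Two consequences follow. First, $M$ determines the exterior uniquely, as a power series in $1/r$ that converges at large $r$. With $N(\infty)=1$ it begins
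\begin{equation}\label{asym}
e^{\alpha}=1-\frac{2M}{r}+\frac{4\epsilon M^3}{5r^5}+O(r^{-6})\,,\qquad
e^{-\beta}=1-\frac{2M}{r}+\frac{4\epsilon M^3}{r^5}+O(r^{-6})\,.
\end{equation}
So $M$ is the asymptotic mass, the definition favored in \cite{AF}. These terms agree with the first-order solution of \cite{BFP} once the sign of the coupling is converted. Second, solutions of a scalar equation cannot cross, so \emph{$\M(R,S)$ is analytic and strictly increasing in $S$.}

Dividing the two equations (\ref{taumu}) gives the exact mass formula
\begin{equation}\label{mass}
\ln\frac{M}{\mu(R)}=\int_0^{\tau_R}\frac{(1+3\tau)\,d\tau}{s(1+\tau)(2+3\tau)}=\int_{\tau=0}^{\tau_R}\frac{d\ln K}{s}\,,\qquad K(\tau)=\frac{2(1+\tau)^2}{2+3\tau}\,.
\end{equation}
Thus $M-\mu(R)$ has the sign of $\epsilon$, and $\M(R,S)\to0$ as $S\to1$.

\subsection{Junction at the surface}

By (\ref{UV}), there is no surface layer exactly when $N$, $A$ and $G$ are continuous. By (\ref{inv}), this means that $\alpha$, $\alpha'$ and $\beta$ are continuous. Any interior with $p_r(R)=0$ and $S=s(R)\in I(R)$ therefore joins one exterior, whose mass is $\M(R,S)$.

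For example, the KB potentials of \cite{NB} are $\alpha=f_0r^2/R^2+f_1$ and $\beta=f_2r^2/R^2$. To all orders in $\epsilon$, their constants are
\begin{equation}
f_0=\frac{sx}{y}\Big|_{R}\,,\qquad f_2=-2\ln y(R)\,,\qquad f_1=-f_0-2\int_R^\infty\frac{sx}{y}\frac{dr}{r}\,,
\end{equation}
where $x$ and $y$ are given by (\ref{xy}) and $S$ is the unique root of $\M(R,S)=M$.

\section{Physical viability and the mass--radius relation}\label{S5}

In this section we assume that
\begin{equation}\label{range}
\epsilon>0\ \text{ and }\ \Omega\ge1\,,\qquad\text{or}\qquad\epsilon<0\ \text{ and }\ \Omega>0\,.
\end{equation}

\subsection{Energy conditions}

Consider a regular star obeying (\ref{EC}). The arguments below run outward from the center, so they also apply to a solution known only on an initial interval of $r$.

The first equation in (\ref{UV}) can be written as
\begin{equation}
\dot U=\frac{\kappa}{2}Nr^2\rho+\frac{(2g-a)(2+\tau)}{4F}\,U\,,\qquad U(0)=0\,.
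\end{equation}
The coefficient of $U$ is continuous and the source is non-negative. Using an integrating factor, we find that $a=0$ up to some $r_0<R$, possibly $r_0=0$, and that $a>0$ for all $r>r_0$.

Next, $xq$ vanishes at the center. It cannot reach $1$, since (\ref{pr}) would then give $\kappa p_r=-Fa/r<0$. For $r>r_0$ we therefore have $0<xq<1$, and $p_r\ge0$ forces $g>a$. Hence $\T\ge2a^2\geq 0$ everywhere. For $\epsilon>0$, this shows that $\tau\ge0$ on the largest initial interval where (\ref{branch}) holds, so (\ref{branch}) can never fail.

Finally, we combine the two balance laws:
\begin{equation}\label{key}
(1+\Omega)\dot U-\dot V=\frac{Nr^2}{2}\Big\{\kappa(\Omega\rho-p_r-2p_t)+\frac{\T}{4}\big[2(1+\Omega)+(\Omega-1)\tau\big]\Big\}\,.
\end{equation}
The square bracket is positive under (\ref{range}), because $\tau\ge0$ in the first case and $|\tau|<1/3$ in the second. The right side is thus non-negative, and it is positive for $r>r_0$. Integrating from the center, we conclude that
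\begin{equation}\label{sbound}
1<s<1+\Omega\qquad\text{for all } r>r_0\,.
\end{equation}
For $\epsilon>0$ we have $q\ge1$, and (\ref{s}) with $p_r\geq0$ also gives
\begin{equation}\label{xbound}
x<\frac{2\Omega}{1+2\Omega}\,,\qquad y>\frac1{1+2\Omega}\,.
\end{equation}

\subsection{Mass--radius relation}

We define
\begin{equation}\label{MO}
M_\Omega(R)=\sup\{\M(R,S):\ S\in I(R),\ S<1+\Omega\}\,.
\end{equation}
Whenever $1+\Omega\in I(R)$, and so always for $\epsilon>0$, this is the mass of the solution of (\ref{ode}) with $s(R)=1+\Omega$. Our first main result is the following.

\medskip
\emph{Under (\ref{range}), a regular star of radius $R$ and mass $M$ that obeys (\ref{EC}) exists if and only if}
\begin{equation}\label{main}
0<M<M_\Omega(R)\,.
\end{equation}

Necessity follows from (\ref{sbound}) at $r=R$ and the strict monotonicity of $\M$ on the open interval $I(R)$.

For sufficiency, note that every $M$ in (\ref{main}) equals $\M(R,S)$ for some $S\in I(R)$ with $S<1+\Omega$. Let $a_R$ be the value of $a$ at $r=R$ in that exterior. We take flat space for $r\le R-d$ and set
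\begin{equation}\label{shell}
a=a_R\Big(\frac{r-R+d}{d}\Big)^2\,,\qquad g=Sa\,,\qquad R-d\le r\le R\,.
\end{equation}
The matter is defined by (\ref{rho})--(\ref{pt}). In the shell $y\ge y(R)$ and $\tau$ lies between $0$ and $\tau_R$. The junction conditions hold at both ends, so it remains to check (\ref{EC}). Below, $c$ and $C$ are positive constants independent of $d$.

Since $A'=(1+3\tau)a'$ and $a'\ge2a/d$, Eq.~(\ref{rho}) gives $\kappa\rho\ge2ca/d-Ca^2\ge ca/d$ for small $d$. The quantity $(aq)^2=\Phi(\tau)/[8\epsilon(2S-1)]$ increases with $a$ for either sign of $\epsilon$, so $xq=raq$ increases across the shell. The bracket in (\ref{s}) vanishes at $R$, and therefore $0\le p_r\le Ca$. Lastly, inserting $V=SU$ in (\ref{UV}) gives
\begin{equation}
\kappa(p_r+2p_t)=(S-1)\kappa\rho+\tfrac14\T\,[2S+\tau(S-2)]\,.
\end{equation}
Thus $p_r/\rho=O(d)$ and $(p_r+2p_t)/\rho=S-1+O(d)$, uniformly in the shell. Since $S-1<\Omega$, the conditions (\ref{EC}) hold for small $d$, which proves (\ref{main}). These shells also have $p_t\ge0$, and for $\Omega\le2$ they obey the dominant energy condition. The idea of using thin shells to show sharpness is taken from the GR result \cite{Andreasson}.

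For weak coupling the bound can be evaluated explicitly. Equations (\ref{Phi}) and (\ref{mu}) give $\mu^2\Phi(\tau)=128\epsilon H(s)$, where $H=s^2(s-1)^4/(2s-1)^5$. To first order, $\tau=32\epsilon H/\mu(R)^2$ and $\ln K=\tau/2$. For $\Omega=1$ we have $\mu(R)=4R/9$, and (\ref{mass}) becomes
\begin{equation}
\ln\frac{9M_1}{4R}\simeq\frac{81\epsilon}{R^2}\int_{s=1}^2\frac{dH}{s}
=\frac{81\epsilon}{R^2}\Big[\frac{2}{243}+\frac1{32}\Big(\ln3-\frac{28}{27}\Big)\Big]\,.
\end{equation}
The value $8/9$ of GR is therefore replaced by
\begin{equation}\label{weak}
\frac{2M_1(R)}{R}=\frac89+\Big(\frac94\ln3-\frac{47}{27}\Big)\frac{\epsilon}{R^2}+O\Big(\frac{\epsilon^2}{R^4}\Big)\,,
\end{equation}
where the coefficient of $\epsilon/R^2$ is approximately $0.731$.

\subsection{Positive coupling and the critical mass}

Let $\epsilon>0$ and $\Omega=1$, so that $\tau_R$ is the positive root of $\Phi(\tau_R)=32\epsilon/(3R^2)$. With $\tau$ as the independent variable, (\ref{ode}) and (\ref{taumu}) give
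\begin{equation}\label{stau}
\tau\frac{ds}{d\tau}=B(s)\,k(\tau)\Big(s-\frac{2\tau}{2+\tau}\Big)\,,\qquad
B=\frac{(s-1)(2s-1)}{2(s^2+1)}\,,\qquad k=\frac{(1+3\tau)(2+\tau)}{(1+\tau)(2+3\tau)}\ge1\,.
\end{equation}
The solution with $s(\tau_R)=2$ satisfies $s<2$ for $\tau<\tau_R$. It also lies above $\sigma(\tau)=2(1+\tau)/(2+\tau)$ on $(0,\tau_R]$. Indeed, $s>\sigma$ at $\tau_R$, and at any point of contact
\begin{equation}
\frac{ds}{d\tau}=\frac{1+3\tau}{(1+\tau)(8+12\tau+5\tau^2)}<\frac{2}{(2+\tau)^2}=\frac{d\sigma}{d\tau}\,,
\end{equation}
which is impossible at the largest such point. Hence $\frac12<\frac1s<\frac12+\frac1{2(1+\tau)}$. We insert this in (\ref{mass}) and use
\begin{equation}
\int_0^\infty\frac{(1+3\tau)\,d\tau}{2(1+\tau)^2(2+3\tau)}=1+\frac32\ln\frac23<\ln1.48\,.
\end{equation}
The result, valid for all $R$ and all $\epsilon>0$, is
\begin{equation}\label{two}
\frac{4R}{9}\sqrt{K(\tau_R)}<M_1(R)<1.48\,\frac{4R}{9}\sqrt{K(\tau_R)}\,.
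\end{equation}

The function $M_1(R)$ is strictly increasing, because the exterior with $s(R)=2$ has $s<2$ at every larger radius. It therefore has a limit $M_c$ as $R\to0$, and $M_c/\sqrt\epsilon$ is a pure number. Since $K/\Phi\to2/27$ as $\tau\to\infty$, we have $R^2K(\tau_R)\to64\epsilon/81$. Hence
\begin{equation}\label{Mc}
0.395<\frac{32}{81}\le\frac{M_c}{\sqrt\epsilon}\le1.48\times\frac{32}{81}<0.585\,.
\end{equation}
By (\ref{main}), any mass up to $M_c$ can be held in equilibrium within an arbitrarily small radius.

In Section \ref{S6} we shall need the fact that the limit does not depend on $S$:
\begin{equation}\label{attr}
\lim_{R\to0}\M(R,S)=M_c\,,\qquad\text{uniformly for } S\in[S_-,S_+]\subset(1,\infty)\,.
\end{equation}
To prove it, note first that $\tau_R\to\infty$ uniformly, by (\ref{Phi}). Let $s$ and $\tilde s$ solve (\ref{stau}) with $s(\tau_R)=S$ and $\tilde s(\tau_R)=2$, and let $M$ and $\tilde M$ be their masses. Then $\tilde M\to M_c$ by the definition of $M_c$. With $\Psi(s)=\int ds/B$ and $D=|\Psi(s)-\Psi(\tilde s)|$, Eq.~(\ref{stau}) gives
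\begin{equation}
\tau\frac{dD}{d\tau}=k\,|s-\tilde s|\ge0\,.
\end{equation}
For $\tau\ge6$ we have $3/2\le2\tau/(2+\tau)<2$. As $\tau$ decreases from $\tau_R$ to $6$, both solutions therefore stay in $[\min(S_-,3/2),\max(S_+,2)]$. On this interval $B\ge b_0>0$, so $\tau\,dD/d\tau\ge b_0D$ and $D(6)\le(6/\tau_R)^{b_0}D(\tau_R)$. As $\tau\to0$, we have $\Psi=4\ln(s-1)+{\rm const}+o(1)$ and $(s-1)^4/\tau\to M^2/(32\epsilon)$. Consequently
\begin{equation}
2\,\big|\ln(M/\tilde M)\big|=D(0^+)\le(6/\tau_R)^{b_0}\,|\Psi(S)-\Psi(2)|\longrightarrow0\,,
\end{equation}
which proves (\ref{attr}). In particular, $M_\Omega(R)\to M_c$ for every $\Omega\ge1$.

\subsection{Negative coupling}

For $\epsilon<0$, Eq.~(\ref{mass}) gives $M<\mu(R)$, so the GR bound $2M/R<1-(1+2\Omega)^{-2}$ remains valid. There is also a restriction that does not involve $\Omega$. Put $y_0=\sqrt{1-2M/R}$. Then $2S-1>1/y_0$ by (\ref{mu}), and so $(S-1)^2/(2S-1)>(1-y_0)^2/(4y_0)$. Since $\Phi>-3/4$, Eq.~(\ref{Phi}) yields
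\begin{equation}\label{epsb}
-\epsilon<\frac{3R^2}{32}\,\frac{y_0}{(1-y_0)^2}\,.
\end{equation}
Only the regularity of the exterior enters here, so (\ref{epsb}) holds for any EoS and any anisotropy. Table \ref{Tab} evaluates it for three pulsars. The values are indicative, since the quoted radii were inferred within GR.

\begin{table}[h]
\caption{\label{Tab}The right side of (\ref{epsb}) at the central values of published masses and radii.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Pulsar & Mass ($M_\odot$) & Radius (km) & Upper limit on $-\epsilon$ (km$^2$)\\ \hline
J0437$-$4715 (as quoted in \cite{NB}) & 1.44 & 13.6 & $4.9\times10^2$\\
J0030$+$0451 (as quoted in \cite{NB}) & 1.44 & 13.02 & $4.1\times10^2$\\
J0740$+$6620 \cite{Riley} & 2.07 & 12.39 & $1.2\times10^2$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Equilibrium for a given equation of state}\label{S6}

We now take $p_r=p_t=p$. We call an EoS $\rho(p)$ \emph{admissible} if it is positive, non-decreasing and $C^1$ for $p>0$, and if $\rho\ge c\,p^{1/\Gamma}$ at small $p$ for some $\Gamma>4/3$ and $c>0$. Examples are the ideal Fermi gas, the bag model $\rho=3p+4\mathcal{B}$, incompressible matter, and the $\Gamma=2$ polytrope of \cite{IS}. In this section $c$ and $C$ are positive constants that may change from line to line.

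Lowering $\Gamma$ if necessary, we assume $\Gamma<2$. The enthalpy
\begin{equation}
\eta(p)=\int_0^p\frac{d\bar p}{\rho(\bar p)+\bar p}
\end{equation}
obeys $\eta\le Cp^{1-1/\Gamma}$ at small $p$. On every bounded range of pressures it follows that
\begin{equation}\label{low}
\rho\ge c\,\eta^n\,,\qquad n=\frac1{\Gamma-1}\in(1,3)\,.
\end{equation}
Also $p/\rho\to0$ as $p\to0$, so $p/\rho$ is bounded on every such range.

\subsection{Tolman--Oppenheimer--Volkoff equation}

Our second main result is the following.

\medskip
\emph{Let $\epsilon>0$. For every admissible EoS and every central pressure $p_c>0$ there is a regular star, with the fluid ending at the first zero of $p$. It is unique up to a rescaling of $t$.}
\medskip

We normalize $N(0)=1$. The TOV equation $\dot p=-(\rho+p)g$ then integrates to $\eta=\eta_c-\ln N$, where $\eta_c=\eta(p_c)$. This makes $\rho$ and $p$ functions of $N$. With $u=U/r^3$, $v=V/r^3$ and $w=r^{-1}\ln N$, Eqs.~(\ref{UV}) and the definition of $g$ become
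\begin{equation}\label{fix}
u=\frac1{r^3}\int_0^r\frac{N}{2y}\Big[\kappa\rho+\frac f2\Big]\xi^2d\xi\,,\quad
v=\frac1{r^3}\int_0^r\frac{N}{2y}\Big[\kappa(\rho+3p)+\frac{\tau\T}2\Big]\xi^2d\xi\,,\quad
w=\frac1r\int_0^r\frac gy\,d\xi\,.
\end{equation}
Here $A=ru\,e^{-rw}$ and $G=rv\,e^{-rw}$. By (\ref{inv}), the integrands, apart from the weights $\xi^2$, are $C^1$ functions of $(\xi,\xi u,\xi v,\xi w)$ near the origin.

Consider the unit ball of $C([0,\bar r])^3$ centered at $\big(\kappa\rho_c/6,\ \kappa(\rho_c+3p_c)/6,\ 0\big)$. The map (\ref{fix}) moves the center by $O(\bar r)$ and has Lipschitz constant $O(\bar r)$. For small $\bar r$ it therefore has a unique fixed point in this ball. Any solution with a regular center satisfies (\ref{fix}) and lies in the ball when $\bar r$ is small enough. By (\ref{prop}) and the TOV equation, $Nr^3(P-\kappa p)$ is constant. It vanishes at the center, so the constraint holds as well.

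We continue this solution outward. While $p>0$, the argument of Section \ref{S5} gives $g>a>0$ and $\tau\ge0$. Hence $p\le p_c$, and $3p\le\Omega\rho$ for some fixed $\Omega\ge1$. By (\ref{sbound}) and (\ref{xbound}), $y$ is bounded away from zero, $a<1/r$ and $g<(1+\Omega)/r$. The solution thus cannot break down before $p$ vanishes.

To show that $p$ vanishes at a finite radius, we adapt the argument of Ramming and Rein \cite{RR}. Suppose that $p>0$ for all $r$. Then $1\le N\le e^{\eta_c}$, and $F$ is bounded for $r\ge1$. In that region $-\eta'=g/y\ge a\ge cU/r^2$. Since $U$ increases, integrating to infinity gives $\eta(r)\ge cU(r)/r\geq c/r$. Since $\rho$ does not increase outward, (\ref{UV}) also gives
\begin{equation}\label{Ulow}
U(r)\ge\tfrac16\kappa\rho(r)\,r^3\,.
\end{equation}
With (\ref{low}) we obtain $\eta\ge cr^2\eta^n$. Thus $1\ge cr^2\eta^{n-1}\ge cr^{3-n}$, which is false at large $r$.

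So $p$ vanishes at a finite $R$, where $a>0$ and $s>1$. Section \ref{S4} supplies the unique exterior, and the proof is complete.

\subsection{The high-density limit for $\epsilon>0$}

Our third main result describes the end of these equilibrium sequences.

\medskip
\emph{Let $\epsilon>0$. Let the EoS be admissible, with $3p\le\rho$ for all $p$ and with $\rho/p$ bounded as $p\to\infty$. Then}
\begin{equation}\label{univ}
R=O\big(p_c^{-3/32}\big)\qquad\text{\emph{and}}\qquad M\to M_c\qquad\text{\emph{as}}\quad p_c\to\infty\,.
\end{equation}

We choose units with $\epsilon=1$ and take $p_c$ large. All constants below are independent of $p_c$. By (\ref{sbound}) and (\ref{xbound}) with $\Omega=1$, we have $1<s<2$ and $0<x<2/3$. Also $1\le q\le3/2$. The proof uses the function
\begin{equation}\label{Y}
Y=r^3A=r^2x+2(2s-1)x^3\,,\qquad 2x^3\le Y\le r^2+6x^3\le r^2+2\,.
\end{equation}
Adding (\ref{rho}) and (\ref{pr}) gives $\kappa(\rho+p)=2y[A'+(s+1)A/r]$. Therefore
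\begin{equation}\label{Yp}
\frac{rY'}{Y}=2-s+\frac{\kappa(\rho+p)r}{2yA}\ \ge\ \delta\equiv2-s+\frac{\kappa pr}{2A}=1-\Big(s-\frac12\Big)xq\,,
\end{equation}
where the last equality is (\ref{s}). The two forms of $\delta$ show that
\begin{equation}\label{delta}
\delta\ge2-s>0\,,\qquad\delta\ge1-\tfrac94x\,.
\end{equation}
In particular, $Y$ is increasing.

First we locate the core. Let $r_1$ be the radius at which $p=p_c/2$. For $r\le r_1$ we have $\rho+p\ge2p_c$, so (\ref{Yp}) gives $Y'\ge\kappa p_cr^3$. Hence $\kappa p_cr_1^4/4\le r_1^2+2$, and
\begin{equation}\label{r1}
r_1\le Cp_c^{-1/4}\,.
\end{equation}
Because $\rho/p$ is bounded in the core, the TOV equation gives
\begin{equation}
\ln2=\int_0^{r_1}\Big(1+\frac\rho p\Big)\frac{sx}{y}\frac{dr}{r}\le C\int_0^{r_1}x\,\frac{dr}r\,.
\end{equation}
Suppose that $Y(r_1)\le2(2/9)^3$. Then $x\le2/9$ throughout the core, so $\delta\ge1/2$ and $Y(r)\le Y(r_1)(r/r_1)^{1/2}$. Since $x\le Y^{1/3}$, the last integral is at most $6Y(r_1)^{1/3}$. Whether or not the supposition holds, we conclude that
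\begin{equation}\label{Y1}
Y(r_1)\ge c\,.
\end{equation}

Next we bound the radius. Let $r_2=\min(R,1)$. Since $Y(r_2)\le3$, Eqs.~(\ref{Yp}) and (\ref{Y1}) give $\int_{r_1}^{r_2}\delta\,dr/r\le C$. The function $sx/(1-x)$ is Lipschitz and increasing in both arguments on $[1,2]\times[0,2/3]$, and it equals $8/5$ at $(s,x)=(2,4/9)$. By (\ref{delta}), $s\ge2-\delta$ and $x\ge4(1-\delta)/9$. Hence $rN'/N=sx/y\ge8/5-C\delta$. Integrating, and using $\rho+p\ge4p$ to estimate $\eta_c$, we find
\begin{equation}
\frac85\ln\frac{r_2}{r_1}-C\le\ln\frac{N(R)}{N(0)}=\eta_c\le\frac14\ln p_c+C\,.
\end{equation}
With (\ref{r1}) this gives $r_2\le Cp_c^{5/32-1/4}=Cp_c^{-3/32}$. For large $p_c$ we thus have $r_2=R$, which proves the first part of (\ref{univ}).

Finally, $c\le Y(R)\le R^2+6x(R)^3$, so $x(R)$ stays bounded away from zero. At the surface (\ref{s}) gives $S-1\ge x(R)/2$. Thus $S$ stays in a compact subset of $(1,\infty)$ while $R\to0$, and (\ref{attr}) gives $M\to M_c$. This completes the proof.

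\subsection{The maximum central pressure for $\epsilon<0$}

Negative coupling behaves differently. Consider a regular star whose admissible EoS obeys $3p\le\Omega\rho$ for all $p$. From $2a^2\le\T<1/(3|\epsilon|)$ we have $a<a_0\equiv(6|\epsilon|)^{-1/2}$. By (\ref{sbound}), $N'/N\le(1+\Omega)a_0/(1-a_0r)$ for $r<1/a_0$. At $r_*=1/[(2+\Omega)a_0]$ this gives
\begin{equation}
\ln N(r_*)\le(1+\Omega)\ln\frac{2+\Omega}{1+\Omega}<1\,.
\end{equation}
If $\eta_c>1$, then $r_*$ lies inside the star and $\eta(r_*)>\eta_c-1$. Since $F\le1$, we also have $U(r_*)<e\,r_*^2a_0$. Equation (\ref{Ulow}) holds for this sign too, because $f\geq0$. We conclude that
\begin{equation}\label{pmax}
\eta_c\le1\qquad\text{or}\qquad\kappa\rho\big|_{\eta=\eta_c-1}<\frac{e\,(2+\Omega)}{|\epsilon|}\,.
\end{equation}
If $\eta(p)$ is unbounded, as it is whenever $\rho/p$ is bounded at high density, (\ref{pmax}) excludes regular stars above a finite central pressure.

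\section{Discussion and conclusion}\label{S7}

We have treated static stars in quadratic $f(\T)$ gravity at finite coupling. The KB model of Nashed and Bamba \cite{NB} is one family of interiors joined to an approximate exterior. Section \ref{S4} makes that junction exact, and (\ref{main}) gives the complete set of masses and radii available to any interior obeying (\ref{EC}). As $\epsilon\to0$ it reduces to Andr\'easson's bound \cite{Andreasson}. The restriction that carries over unchanged from GR is $s<1+\Omega$, and the coupling enters through the relation between $s$ and the mass.

For $\epsilon>0$, regular stars exist at all central pressures. The polytropic sequences of \cite{IS} for this sign therefore continue beyond the points where the numerical method stopped converging. For the free neutron gas and the bag model, the sequence tends to zero radius at the same mass $M_c$, whatever the particle mass or the bag constant. These stars are isotropic, have decreasing density and subluminal sound speed, and satisfy the standard energy conditions. They meet all of Buchdahl's hypotheses on the matter, yet $M/R$ grows without bound and no horizon forms.

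For $\epsilon<0$, Eq.~(\ref{pmax}) proves, on the branch connected to GR, the existence of a maximum central density of the kind seen numerically in \cite{IS,LCZ}. Equation (\ref{epsb}) limits the coupling from one measurement of mass and radius. It is weaker than the constraints of \cite{LCZ}, but it does not assume an EoS.

These results have definite limits. They concern the tetrad (\ref{tetrad}), and they treat the quadratic Lagrangian as exact, so higher powers of $\T$ could change the limit (\ref{univ}). We have characterized $M_\Omega$ and $M_c$ through (\ref{ode}) and given estimates, but we have no closed form for them. For $\epsilon>0$ and $\Omega<1$, the bound $M<M_1(R)$ holds, but we do not claim that it is sharp. Finally, we have studied equilibrium only, and the dynamical stability of the stars near $M_c$ remains open.

\end{document}
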